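\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newcommand{\iv}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\widehat{E}}

\title[A short proof of skyline RSK]{A short proof of the skyline analogue of the Robinson-Schensted-Knuth Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05E10}
\keywords{Schur functions, Demazure atoms, semi-skyline augmented fillings, insertion}

\begin{document}

\begin{abstract}
We give a short proof of Mason's analogue of the Robinson-Schensted-Knuth Algorithm for semi-skyline augmented fillings, together with the accompanying decomposition of the Schur functions. The analysis of triples is replaced by one invariant of the insertion: the letter being carried avoids the intervals attached to the last $n$ cells visited. The invariant shows both that the insertion is well defined and that it commutes with Schensted insertion.
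\end{abstract}

\maketitle

\section{Introduction}

The {\it Schur function} $s_\lambda$ is the generating function, by content, of the semi-standard Young tableaux (SSYT) of shape $\lambda$. It splits into nonsymmetric pieces,
\begin{equation}\label{decomp}
s_\lambda(x)=\sum_{\gamma}\E_\gamma(x;0,0),
\end{equation}
one for each weak composition $\gamma$ that rearranges $\lambda$. The pieces are specializations of nonsymmetric Macdonald polynomials. By the formula of Haglund, Haiman, and Loehr \cite{HHL}, $\E_\gamma(x;0,0)$ is the generating function of the {\it semi-skyline augmented fillings} (SSAF) of shape $\gamma$, and we take this as its definition.

Mason \cite{Mason} introduced an insertion for these fillings. She used it to define a map $\Psi$ on tableaux and an analogue $\Phi$ of the Robinson-Schensted-Knuth (RSK) algorithm, and she proved the following.

\begin{theorem}[Mason]\label{main}
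Finitely supported $\mathbb N$-matrices are in bijection with pairs of SSAFs whose shapes sort to a common partition. More precisely:
\begin{enumerate}
\item $\Psi$ is a content-preserving bijection from SSYT of shape $\lambda$ to SSAFs whose shapes rearrange $\lambda$. In particular \eqref{decomp} holds.
\item $\Phi$ is a bijection from matrices to such pairs, and $\Phi(A)=(\Psi(P),\Psi(Q))$ when RSK sends $A$ to $(P,Q)$.
\end{enumerate}
\end{theorem}

The hard step in \cite{Mason} is Proposition 3.1, which says that insertion produces an SSAF and commutes with Schensted insertion. It is proved by supposing that the output has a bad triple and tracing the bumped letters backward, with cases for the type of the triple, the cell that changed, the origin of its entry, and the column heights. The insertion was later extended to permuted basements \cite{HMR}. For related composition tableaux, its correctness is again proved by examining the possible violating triples \cite{MR,MN}. A different approach to RSK in this setting goes through multiline queues and crystal operators \cite{MV,MNS}.

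Our proof does not trace letters backward. We attach an interval to each cell and follow the insertion one cell at a time, keeping track of which intervals the carried letter avoids (Lemma \ref{invariant}). The only cases are whether or not an exchange occurs. A two-line count (Lemma \ref{count}) then gives both the bijection with reverse tableaux and the commutation with Schensted insertion. We quote only textbook facts about ordinary tableaux, namely the RSK theorem and its behavior under reversal of the alphabet. These are also used in \cite{Mason}.

Several ingredients are known, and we reprove them. The maps $\rho$, $\Psi$, $\Phi$ are Mason's, as is the counting formula for the letter that leaves a row \cite[\S3]{Mason}. Our stability condition is the triple rule of Haglund, Luoto, Mason, and van Willigenburg \cite[\S4]{QS}, extended to the basement. Viewing reverse tableaux as skyline fillings over a large basement, and comparing different basements, are ideas from \cite{LR,HMR}. The greedy rule in Section \ref{rows} is a form of Searles's row-filling algorithm \cite[\S5]{Searles}. Our contribution is the invariant, which we have not found elsewhere, and the short derivation of the whole theorem that it permits.

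\section{Combinatorial description of the fillings}

\subsection{Fillings and triples}

Fix $n$ and take all letters from $[n]=\{1,\dots,n\}$. The cell in column $i\in[n]$ and row $j\ge0$ is $(i,j)$, with rows numbered upward. Row $0$ is the {\it basement}; unless we say otherwise, a cell lies above it. The cells just above and just below $p$ are $p^+$ and $p^-$.

A {\it filling} $F$ gives each cell an entry in $\{0,1,\dots,n\}$, where $0$ means empty and almost all cells are empty. We use two basements: the {\it standard} basement $(1,2,\dots,n)$ and the {\it flat} basement $(n,n,\dots,n)$. All fillings are required to be {\it descentless}, meaning that $F(p)\le F(p^-)$ for every $p$. The {\it shape} $\gamma$ lists the heights of the columns, and the {\it content} is the multiset of positive entries. Neither counts the basement.

Two columns $i<i'$ contain the following triples, which may meet the basement.
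\begin{itemize}
\item Type $A$, if $\gamma_i\ge\gamma_{i'}$: the cells $(i,j),(i,j-1),(i',j)$ for $1\le j\le\gamma_{i'}$.
\item Type $B$, if $\gamma_i<\gamma_{i'}$: the cells $(i',j+1),(i',j),(i,j)$ for $0\le j\le\gamma_i$.
\end{itemize}
Let $u,v,z$ be the entries in the order listed, and let $\chi$ denote truth value. The triple is an {\it inversion triple} if $\chi(u>z)+\chi(z>v)-\chi(u>v)=1$. Since $u\le v$, this says that $z\notin\iv uv$, where
\[
\iv uv=\{z\in\mathbb Z : z\ge1,\ u\le z\le v\}.
\]
Note that $0$ belongs to no such interval. An {\it SSAF} is a filling over the standard basement in which all triples are inversion triples and which is {\it non-attacking}: no positive entry is repeated strictly to its left in its own row or in the row beneath.

In an SSAF, a nonempty column $i$ must begin with the letter $i$, and empty columns at the far right lie in no triple. So enlarging $n$ only appends empty columns, and it suffices to prove Theorem \ref{main} for fixed $n$.

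\subsection{Stable fillings}

\begin{definition}
The {\it interval} of a cell $p$ is $J(p)=\iv{F(p)}{F(p^-)}$. A filling is {\it stable} if $F(q)\notin J(p)$ whenever $q$ is to the right of $p$ in the same row.
\end{definition}

An interval contains its positive endpoints, so a stable filling is non-attacking. In particular, the positive entries of row $j\ge1$ are distinct. They form the {\it row set} $R_j\subseteq[n]$. A {\it reverse tableau} is a filling of a partition diagram that decreases strictly along rows and weakly up columns. Its shape, too, is its list of column heights.

\begin{lemma}\label{stable}
The stable fillings over the standard basement are the SSAFs. The stable fillings over the flat basement are the reverse tableaux.
\end{lemma}

\begin{proof}
Over the standard basement, let columns $i<i'$ have entries $a_0,a_1,\dots$ and $b_0,b_1,\dots$. Stability asks that $b_j\notin\iv{a_j}{a_{j-1}}$ for all $j\ge1$. If $\gamma_i\ge\gamma_{i'}$, this is the type $A$ condition. If $\gamma_i<\gamma_{i'}$, then stability and the type $B$ condition both follow from
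\[
a_j<b_{j+1}\qquad(0\le j\le\gamma_i),
\]
and each implies it. Indeed, type $B$ gives $a_j<b_j\Rightarrow a_j<b_{j+1}\Rightarrow a_{j+1}<b_{j+1}$, and we go up from $j=0$. Stability gives $a_{j+1}<b_{j+1}\Rightarrow a_j<b_{j+1}\Rightarrow a_j<b_j$, and we go down from $j=\gamma_i$.

Over the flat basement, let $q$ be a nonempty cell to the right of $p$. If the row beneath is weakly decreasing, then $F(q)\le F(q^-)\le F(p^-)$, so $F(q)\notin J(p)$ exactly when $F(q)<F(p)$. Induct on the row.
\end{proof}

For a list $M$ and $z\ge1$, let $N_z(M)$ count the members of $M$ that are at least $z$. Define the {\it overflow} $\omega(M,M')$ to be the largest $z\ge1$ with $N_z(M)>N_z(M')$, or $0$ if there is none. It ignores zeros and the order of the lists. We write $M+y$ for $M$ with $y$ appended. Either basement $\beta$ has $N_z(\beta)\ge n+1-z$, so
\begin{equation}\label{base}
\omega(R,\beta)=0\qquad\text{for every set }R\subseteq[n].
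\end{equation}

\begin{lemma}\label{count}
Let $u_i\le v_i$ for $i\in[n]$. If $y\ge0$ lies in none of the intervals $\iv{u_i}{v_i}$, then $\omega(u+y,v)=y$.
\end{lemma}

\begin{proof}
For $z>y$ we have $N_z(u+y)=N_z(u)\le N_z(v)$. If $y>0$, then $v_i\ge y$ forces $u_i>y$, so $N_y(u+y)=N_y(u)+1>N_y(v)$.
\end{proof}

\section{Bijections between SSAFs and tableaux}

\subsection{The bijection $\rho$ with reverse tableaux}\label{rows}

\begin{proposition}\label{rho}
Over either basement, taking row sets is a bijection from stable fillings to sequences $R_1,R_2,\dots$ of subsets of $[n]$, eventually empty, with $\omega(R_{j+1},R_j)=0$ for all $j\ge1$.
\end{proposition}

\begin{proof}
The row sets of a stable filling have this property by Lemma \ref{count} with $y=0$. Conversely, build the filling upward from the basement. An arrangement $u$ of a set $R$ on top of a row $v$ is descentless and stable exactly when it obeys the {\it greedy rule}:
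\begin{quote}
$u_i$ is the largest element of $R\setminus\{u_1,\dots,u_{i-1}\}$ that is at most $v_i$, or $0$ if there is none.
\end{quote}
This rule determines $u$, so we need only see that it uses all of $R$. A letter $y\in R$ that is never chosen lies in no $\iv{u_i}{v_i}$. Lemma \ref{count} then gives $\omega(R,v)\ge y>0$, contrary to the hypothesis or to \eqref{base}.
\end{proof}

The sequences in Proposition \ref{rho} do not depend on the basement. By Lemma \ref{stable}, sending an SSAF $F$ to the reverse tableau $\rho(F)$ with the same row sets is therefore a bijection. It preserves content and row lengths, so it sorts the column heights. Already at this point, applying $\rho^{-1}$ to both tableaux of Theorem \ref{rsk}(1) below proves the first sentence of Theorem \ref{main}. We go on to show that Mason's algorithms compute this bijection.

\subsection{Skyline insertion}

The {\it reading order} runs through the rows from top to bottom, and through each row from left to right. Over the standard basement, the following is Mason's insertion.

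\begin{procedure}[The insertion $k\to F$]
Let $F$ be stable, let $k\in[n]$, and choose an empty row $H$.

P1. Start with the {\it carried letter} $x:=k$.

P2. Visit the cells $p$ of rows $H,H-1,\dots,1$ in reading order. If $p$ {\it accepts} $x$, meaning that $F(p)<x\le F(p^-)$, exchange $x$ and $F(p)$.
\end{procedure}

Once $x=0$, nothing more changes. The cell at which $x$ becomes $0$ is the {\it termination cell}. At each moment, the {\it window} consists of the $n$ cells most recently visited, where row $H+1$ counts as visited at the start. Just before the visit to $p$, the window thus consists of $p^+$, the cells to the right of $p^+$, and the cells to the left of $p$. The visit removes $p^+$ from the window and adds $p$.

\begin{lemma}\label{invariant}
Throughout the insertion, the filling is stable and the carried letter lies in the interval of no cell of the window.
\end{lemma}

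\begin{proof}
This holds at the start, since the intervals in row $H+1$ are empty. Assume it holds before the visit to $p$, and let $c\le a\le b$ be the entries of $p^+,p,p^-$.

Suppose there is no exchange. Then $x$ could lie in $J(p)=\iv ab$ only by being equal to $a$. That would put $x$ in $J(p^+)=\iv ca$, which is excluded.

Suppose there is an exchange, so that $a<x\le b$. Before it we have two facts.
\begin{enumerate}
\item[(i)] If $q$ is to the left of $p$, then $J(q)$ contains neither $x$ nor $a$. The first holds because $q$ is in the window, and the second by stability.
\item[(ii)] If $q$ is to the right of $p^+$, then $J(q)$ is disjoint from $\iv ax$. For when two intervals meet, one contains the upper end of the other. But $x\notin J(q)$ because $q$ is in the window, and $F(q^-)\notin\iv ab$ by stability.
\end{enumerate}
The exchange creates no descent. It shrinks $J(p)$ to $\iv xb$, adds $\iv ax$ to $J(p^+)$, and changes no other interval. By (i), the new entry $x$ avoids the intervals to its left. By (ii), the entries to the right of $p^+$ avoid $\iv ax$, since a positive entry lies in its own interval. So the filling is still stable. The new carried letter $a$ avoids $\iv xb$, and by (i) and (ii) it avoids the other intervals of the new window.
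\end{proof}

The {\it reverse Schensted insertion} $T\leftarrow k$ into a reverse tableau is defined as follows. The letter $k$ replaces the lowest entry smaller than $k$ in column $1$, the displaced letter does the same in column $2$, and so on until a $0$ is displaced. This is ordinary row insertion with the alphabet reversed and the diagram transposed.

\begin{proposition}\label{commute}
If $F$ is an SSAF, then $k\to F$ is an SSAF with one more entry, and $\rho(k\to F)=(\rho(F)\leftarrow k)$.
\end{proposition}

\begin{proof}
Work first over either basement. Let $R_j$ be the original row sets, let $R_0$ be the basement, and let $y_j$ be the letter carried out of row $j$, with $y_{H+1}=k$. When row $j$ has just been scanned, it is the window, and row $j-1$ is untouched. Lemmas \ref{invariant} and \ref{count} give
\begin{equation}\label{exit}
y_j=\omega(R_j+y_{j+1},\,R_{j-1}).
\end{equation}
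The new row $j$ is $R_j+y_{j+1}$ with $y_j$ removed. Since $y_1$ avoids the intervals of row $1$, it repeats no positive entry of that row. So the positive members of $R_1+y_2$ are distinct, and $y_1=0$ by \eqref{base}. Thus the output is a stable filling with one more entry. For $j\ge2$ the basement does not occur in \eqref{exit}, so the new row sets depend only on $k$ and the old row sets. Hence $\rho(k\to F)=(k\to T)$, where $T=\rho(F)$ has the flat basement.

It remains to recognize $k\to T$ as $T\leftarrow k$. In each column of $T$, exactly one cell accepts a given $x\in[n]$, namely the lowest cell with entry less than $x$. This cell moves weakly down as we move right. So among the columns from $i$ on, the first accepting cell in reading order is in column $i$. In particular the first exchange is in column $1$. Suppose the $i$th exchange displaces $x>0$ from $(i,j)$. Then $i<n$, because the carried letters strictly decrease. The unvisited cells of columns $1,\dots,i$ have entries at least $x$, so they refuse $x$. The accepting cell of column $i+1$ is still unvisited, since $T(i+1,j)<x$. The next exchange therefore occurs there, just as in $T\leftarrow k$.
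\end{proof}

\begin{figure}[ht]
\[
\begin{array}{ccccc}
 & & &3& \\
 &2& &4&1\\
 &2& &4&5\\ \hline
\mathit1&\mathit2&\mathit3&\mathit4&\mathit5
\end{array}
\ \longmapsto\
\begin{array}{ccccc}
 & & &\mathbf4& \\
 &2& &4&\mathbf3\\
\mathbf1&2& &4&5\\ \hline
\mathit1&\mathit2&\mathit3&\mathit4&\mathit5
\end{array}
\]
\[
\begin{array}{ccccc}
3& & & & \\
4&2&1& & \\
5&4&2& & \\ \hline
\mathit5&\mathit5&\mathit5&\mathit5&\mathit5
\end{array}
\ \longmapsto\
\begin{array}{ccccc}
\mathbf4& & & & \\
4&\mathbf3&\mathbf2& & \\
5&4&2&\mathbf1& \\ \hline
\mathit5&\mathit5&\mathit5&\mathit5&\mathit5
\end{array}
\]
\caption{Inserting $4$ into $F$ and into $\rho(F)$. The exchanges differ, but $(y_3,y_2,y_1)=(3,1,0)$ in both.}
\end{figure}

\subsection{The bijection $\Psi$}

Let $T$ be an SSYT drawn in French style. Its column word lists the columns from left to right, each from top to bottom. Take the letters of this word from last to first. Inserting them into the empty SSAF gives Mason's $\Psi(T)$. Inserting them into the empty reverse tableau gives a reverse tableau $T^\vee$.

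The map $T\mapsto T^\vee$ is a content-preserving bijection from SSYT with row lengths $\lambda$ to reverse tableaux with column heights $\lambda$. This is Sch\"utzenberger's duality \cite[Appendix A.1]{Fulton}, with the dual tableau drawn transposed. Proposition \ref{commute} gives
\begin{equation}\label{psi}
\Psi(T)=\rho^{-1}(T^\vee),
\end{equation}
which proves Theorem \ref{main}(1).

\section{The skyline Robinson-Schensted-Knuth Algorithm}

Encode an $n\times n$ $\mathbb N$-matrix $A$ by the lexicographically increasing list $(i_1,j_1),\dots,(i_l,j_l)$ in which $(i,j)$ occurs $A_{ij}$ times. The {\it reverse RSK algorithm} starts with two empty reverse tableaux. For $r=l,\dots,1$, it inserts $j_r$ into the first and writes $i_r$ in the corresponding new cell of the second. It is the usual algorithm for the reversed alphabet, so the classical theory reads as follows.

\begin{theorem}[{\cite{Knuth}, \cite[\S4.1 and Appendix A.1]{Fulton}}]\label{rsk}
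\
\begin{enumerate}
\item Reverse RSK is a bijection from $n\times n$ $\mathbb N$-matrices to pairs of reverse tableaux of equal shape with entries in $[n]$. Both fillings are reverse tableaux at every stage, and equal letters $i_r$ are recorded in successively higher rows.
\item If RSK sends $A$ to $(P,Q)$, then reverse RSK sends $A$ to $(P^\vee,Q^\vee)$.
\end{enumerate}
\end{theorem}

\subsection{The map $\Phi$}

\begin{procedure}[Mason's map $\Phi$]
Start with empty SSAFs $F$ and $G$. For $r=l,\dots,1$ perform the following two steps, and then set $\Phi(A)=(F,G)$.

P1. Replace $F$ by $j_r\to F$, and let $h$ be the row of the termination cell.

P2. Write $i_r$ in the leftmost empty cell $p$ of row $h$ of $G$ with $G(p^-)\ge i_r$.
\end{procedure}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $(S,U)$ be the current pair in reverse RSK. We show by induction that $(F,G)=(\rho^{-1}(S),\rho^{-1}(U))$ at every stage. Proposition \ref{commute} handles $F$, and it shows that $U$ receives the letter $i=i_r$ in row $h$.

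The letters already in $U$ are at least $i$, and by Theorem \ref{rsk}(1) those in rows $h$ and above exceed $i$. Consider the effect of the new letter on the greedy construction of $\rho^{-1}(U)$. The rows below $h$ are unaffected. In row $h$ the letter $i$ is the smallest, so it is chosen at the first cell that would otherwise be empty and that stands on an entry at least $i$. There is such a cell, since the greedy rule uses every letter. No letter of row $h+1$ can stand on $i$, so that row and all higher rows are unaffected. This is exactly step P2.

Hence $\Phi$ is reverse RSK followed by $\rho^{-1}$ in each component. It is a bijection by Theorem \ref{rsk}(1) and Proposition \ref{rho}. Theorem \ref{rsk}(2) and \eqref{psi} give $\Phi(A)=(\Psi(P),\Psi(Q))$.
\end{proof}

As in \cite{Mason}, the classical properties of RSK now transfer to $\Phi$. The contents of $F$ and $G$ are given by the column and row sums of $A$, transposing $A$ swaps $F$ and $G$, and $F$ depends only on the Knuth class of $j_1\cdots j_l$.

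\subsection{Inverting $\Phi$ directly}

The proof is complete, but we note that Lemma \ref{invariant} also explains how to run $\Phi$ backward. The last letter recorded is the highest copy of the smallest letter of $G$. Delete it, and let $h$ be its row.

The last termination cell is the top of the rightmost column of $F$ of height $h$. Indeed, the final exchange has $a=0$. If a column further right had height $h$, the empty cell $q$ on top of it would have $1\in J(q)\cap\iv0x$, contrary to (ii) in the proof of Lemma \ref{invariant}.

Remove the entry of the termination cell, carry it as $x$, and undo the earlier visits in reverse order. The visit to $p$ made an exchange exactly when $F(p^+)\le x<F(p)$ holds just after it. These inequalities clearly hold after an exchange, and otherwise they fail because $0<x\notin J(p^+)$. The letter carried at the end is $j_1$. Repeating the process recovers $A$.

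\end{document}
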